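# The Landau–Ginzburg/CFT correspondence for defects in all $\mathbb{CP}^n$ Kazama–Suzuki models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n,k\ge1$ we embed the fusion category of rational supersymmetric defects of the Kazama–Suzuki model $SU(n+1)_k/U(n)$ into graded matrix bi-factorisations of its superpotential. The embedding is monoidal, and fully faithful in R-charge zero. We also determine the morphisms of every R-charge, together with their composition and fusion. They match the chiral primary defect fields of the conformal field theory. The charge zero statement for $n=1$ is the Carqueville–Runkel conjecture.

## 1. Introduction

### 1.1. The problem and previous results

Carqueville and Runkel [CR] showed that matrix bi-factorisations of a potential $W$ form a monoidal category. They proposed that the supersymmetric topological defects of an $N=2$ superconformal field theory map monoidally to its R-charge zero part, for suitable $W$. They conjectured a precise equivalence for the minimal models, where $W=x^d$.

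For $x^d$ the fusion rules were matched by Brunner and Roggenkamp [BR]. The conjecture was proved for odd $d$ by Davydov, Ros Camacho and Runkel [DRR], and for all $d$ by Ros Camacho and Wasserman [RW]. Both proofs rest on the Temperley–Lieb category.

The basic rational Landau–Ginzburg theories beyond products of minimal models are the Kazama–Suzuki cosets $SU(n+1)_k/U(n)$ [KS, LVW]. Their central charges $3nk/(n+k+1)$ are unbounded. For $n=2$, Behr and Fredenhagen [BF1, BF2] proposed factorisations for the rational defects and computed fusion products. To my knowledge, no tensor equivalence was known beyond the minimal models and the theories built from them. We prove one for all $n$ and $k$, and extend it to all R-charges.

### 1.2. The two sides

Fix $n,k\ge1$ and put
$$d=n+k+1,\qquad v=e^{\pi i/d},\qquad q=v^2 .$$

**Landau–Ginzburg side.** Let $R=\mathbb C[z_1,\dots,z_n]^{S_n}=\mathbb C[e_1,\dots,e_n]$, with $\deg e_i=i$, and let
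$$W=z_1^d+\dots+z_n^d\in R .$$
Let $\mathcal M$ be the homotopy category of $\frac12\mathbb Z$-graded matrix bi-factorisations of $W$ that are equivalent to ones of finite rank. Differentials have degree $d/2$. Morphisms are even and of arbitrary degree, and degree $j$ means R-charge $2j/d$. The subcategory of degree zero morphisms is $\mathcal M_0$.

By [CR], $\mathcal M$ is monoidal, with unit the Koszul factorisation $I$. Put $\Pi=\mathbb C^{0|1}\otimes I$. We identify odd morphisms $X\to Y$ with morphisms $\Pi\otimes X\to Y$.

Morphism spaces in $\mathcal M$ are finite-dimensional, and
$$\operatorname{End}_{\mathcal M}(I)=\operatorname{Jac}(W),\qquad \operatorname{Hom}_{\mathcal M}(I,\Pi)=0\tag{1}$$
(see [Dy]). We have $\partial W/\partial e_i=\pm d\,h_{d-i}$, where $h_j$ is the complete symmetric polynomial. So $\operatorname{Jac}(W)=H^*(\mathrm{Gr}(n,n+k))$. This ring has dimension $\binom{n+k}{n}$, and $e_n^k\neq0$ in it.

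**CFT side.** We use the standard coset category, as [CR, Appendix A.2] does for $n=1$. Let $\mathcal C(\mathfrak{sl}_N,K)$ be the level $K$ fusion category, in its quantum group model. Let $\mathcal V$ be the pointed braided category on $\mathbb Z/n(n+1)d$ with quadratic form $\exp\big(\pi i m^2/(n(n+1)d)\big)$. In
$$\mathcal C(\mathfrak{sl}_{n+1},k)\boxtimes\mathcal C(\mathfrak{sl}_{n},k+1)^{\rm rev}\boxtimes\mathcal V^{\rm rev}\boxtimes \mathrm{sVec}$$
take the subcategory spanned by the labels $(\lambda,\mu,m,j)$ that obey the selection rule
$$m\equiv|\lambda| \pmod{n+1},\qquad m\equiv|\mu|\pmod n .$$
The identification current $J=(k\omega_1,(k+1)\omega_1,d,1)$ is a transparent boson in this subcategory. It generates a group of order $n(n+1)$ acting freely on labels.

Let $\mathcal C$ be the category of modules over $\bigoplus_iJ^i$ in this subcategory. It is a braided fusion category whose simple objects are the $\frac2d\binom dn\binom d{n+1}$ orbits of labels. It is the Neveu–Schwarz sector of the coset, and it describes the rational defects that preserve supersymmetry. For the underlying conformal nets and vertex algebras see [Xu, CKLSS].

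The chiral primaries lie in the objects
$$\Omega_\lambda=(\lambda,\lambda,|\lambda|,0),\qquad \lambda\subseteq\nu:=(k^n).$$
There is one in each, of charge $|\lambda|/d$ [LVW]. Put $\Omega=\Omega_{(1)}$. For $Z\in\mathcal C$ let $\mathrm S(Z)$ be the free commutative algebra on $Z$. Its $r$-th component is the object of braid group coinvariants of $Z^{\otimes r}$.

### 1.3. The result

**Theorem.** *For all $n,k\geq 1$ there is a linear monoidal functor $\Phi:\mathcal C\to\mathcal M_0$ with the following properties.*

**(A) Tensor equivalence.** *$\Phi$ is fully faithful. Its essential image is generated under tensor products, sums and summands by $\Pi$, $I\otimes_RV$ and $I\otimes_RE$, where $V,E$ are the bimodules (4) below.*

**(B) All defect fields.** *For $X,Y\in\mathcal C$ there are natural isomorphisms*
$$\operatorname{Hom}_{\mathcal M}(\Phi X,\Phi Y)\cong\bigoplus_{\lambda,\mu\subseteq\nu}\operatorname{Hom}_{\mathcal C}(X,\ \Omega_\lambda\otimes\Omega_\mu^*\otimes Y),$$
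*and the summand $(\lambda,\mu)$ has R-charge $(|\lambda|+|\mu|)/d$.*

**(C) All products.** *We have $A:=\mathrm S(\Omega)\cong\bigoplus_\lambda\Omega_\lambda$ and $A':=\mathrm S(\Omega^*)\cong\bigoplus_\mu\Omega_\mu^*$. Give $B=A\otimes A'$ the product $m=(m_A\otimes m_{A'})(1\otimes c_{A',A}\otimes1)$. Under (B), the composite of $f:X\to B\otimes Y$ and $g:Y\to B\otimes Z$ is $(m\otimes1)(1_B\otimes g)f$. The tensor product of $f$ and $f':X'\to B\otimes Y'$ is*
$$(m\otimes1\otimes1)(1_B\otimes \chi_Y\otimes1)(f\otimes f'),\qquad \chi_Y=(1_A\otimes c_{A',Y}^{-1})(c_{Y,A}\otimes1_{A'}).$$

Part (A) matches all fusion rules and all fusing matrices. The right side of (B) is the space of chiral primary defect-changing fields given by [FFRS], with the sign convention of [CR, Appendix A.2] for the antiholomorphic current. Part (C) reconstructs the entire graded monoidal category of these factorisations from the pair $(\mathcal C,\Omega)$. It appears to be new even for $n=1$.

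Taking the labels $(\lambda,0,0,0)$ in (A) gives the following.

**Corollary.** *For all $N\ge2$ and $K\ge1$, the root lattice subcategory of $\mathcal C(\mathfrak{sl}_N,K)$ is a full monoidal subcategory of $\mathcal M_0$ for a potential in $N-1$ variables.*

The theorem concerns $\mathcal C$ as defined above. Its physical interpretation is not used in the proofs, and we do not compute operator products from vertex operators.

**Method.** Sections 2–4 construct $\Phi$ from Hecke algebra actions on bimodules. The bimodule $E$ is of the kind found in the quantum Satake equivalence of Elias and Cautis–Kamnitzer [El, CK, ET], although no result of those papers is needed. Passing from bimodules to factorisations is the idea behind the fusion functors of [BF2]. The vanishing in Lemma 8 is modelled on the vanishing of over-wide edges in coloured Khovanov–Rozansky theory [Wu].

Section 5 proves fullness. The predicted morphisms split off as a direct summand. Two exact triangles then show that an operator of positive degree is injective on the complement, which must therefore vanish.

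## 2. Functors out of $\mathcal C$

### 2.1. Facts on quantum $\mathfrak{gl}_N$

Let $H_r$ be the Hecke algebra with braid generators $\sigma_i$ and relation $(\sigma_i-v)(\sigma_i+v^{-1})=0$. Put $y_r=\sum_w(-v)^{-\ell(w)}\sigma_w$. For $r<d$, the symmetriser and the antisymmetriser $y_r$ can be normalised to idempotents. We denote their images by $\operatorname{Sym}^r$ and $\wedge^r$.

Let $1\le N<d$ and $K=d-N$. Let $\mathbb V_N$ be the vector representation of Lusztig's $U_v(\mathfrak{gl}_N)$, with self-braiding $\sigma_1$. We use the following standard facts.

**(Q1)** The map $H_r\to\operatorname{End}(\mathbb V_N^{\otimes r})$ is surjective [DPS]. Its kernel is generated by $y_{N+1}$ if $r>N$, and is zero otherwise [Hä].

**(Q2)** Let $\mathcal T_N$ be the category of sums of summands of tensor powers of $\mathbb V_N$. Its indecomposables are the tilting modules $T(\lambda)$ for partitions $\lambda$ with at most $N$ rows. The module $T(\lambda+\mu)$ is a summand of $T(\lambda)\otimes T(\mu)$. If $\lambda_1-\lambda_N\le K+1$, then $T(\lambda)$ is a simple Weyl module, with character $s_\lambda$. Weyl modules in one block have the same multiset $\{\lambda_i-i \bmod d\}$ [AP, Do].

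**(Q3)** Call $T(\lambda)$ *negligible* if $\lambda_1-\lambda_N>K$. Take all tilting modules, allowing negative weights, modulo the morphisms factoring through sums of negligible ones. This gives a rigid semisimple braided category $\mathcal U_N$ [AP]. It is $\mathbb Z$-graded by $|\lambda|$. The objects $\wedge^N\mathbb V_N$ and $\operatorname{Sym}^K\mathbb V_N$ are invertible. The latter is the simple current
$$\lambda\mapsto(\lambda_N+K,\lambda_1,\dots,\lambda_{N-1}).\tag{2}$$
Restriction $\mathcal U_N\to\mathcal C(\mathfrak{sl}_N,K)$ is monoidal. In degrees $r,r'$, the $\mathfrak{sl}_N$ braiding is $v^{-rr'/N}$ times the $\mathfrak{gl}_N$ braiding.

**Lemma 1.** *Let $N\ge2$. A linear monoidal functor on $\mathcal T_N$ that kills $\operatorname{Sym}^{K+1}\mathbb V_N$ kills every negligible module.*

*Proof.* Suppose $\mu_1=K+1$, $\mu_N=0$ and $1<i<N$. Then $\mu_i-i$ is not congruent modulo $d$ to any other $\mu_j-j$. If $\mu+\epsilon_i$ is a partition, it is therefore alone in its block among the Weyl factors of $T(\mu)\otimes\mathbb V_N$. Hence $T(\mu+\epsilon_i)$ is a summand of this product.

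By induction, all $T(\mu)$ with $\mu_1=K+1$ and $\mu_N=0$ are killed. Every negligible partition is such a $\mu$ plus another partition. Now apply (Q2). ∎

For $N=1$ there are no negligible modules.

### 2.2. A cover of $\mathcal C$

Let $\mathcal A=\mathcal U_{n+1}\boxtimes\mathcal U_n^{\rm rev}\boxtimes\mathrm{sVec}$, with the braiding in bidegrees $(r,s)$ and $(r',s')$ multiplied by $v^{-(r+s)(r'+s')}$. Write $\mathsf V_\lambda$ and $\mathsf E_\mu$ for the simple objects of the first two factors, $\mathsf V$ and $\mathsf E$ for the vector representations, and $\Pi$ for the odd line. Let $\mathcal A^+$ be the subcategory in which $\lambda$ and $\mu$ are partitions. Put
$$\ell_0=\wedge^{n+1}\mathsf V\otimes(\wedge^n\mathsf E)^*,\qquad \ell_1=\Pi\otimes\operatorname{Sym}^k\mathsf V\otimes(\operatorname{Sym}^{k+1}\mathsf E)^* .$$
These invertible objects have linearly independent bidegrees $(n+1,-n)$ and $(k,-k-1)$. They generate a group $L\cong\mathbb Z^2$ whose elements are determined by their bidegrees.

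**Lemma 2.** *There is a braided functor $G:\mathcal A\to\mathcal C$ that takes simples to simples and induces a bijection from $L$-orbits of simples to simples of $\mathcal C$. It sends $\mathsf V_\lambda\otimes\mathsf E_\lambda^*$ to $\Omega_\lambda$.*

*Proof.* Use restriction on the first factor, and restriction followed by charge conjugation on the second. Send bidegree $(r,s)$ to $m=-nr-(n+1)s$. Here we use that $\mathbb Z$-graded vector spaces, with trivial associator and braiding $v^{-mm'/(n(n+1))}$, have a braided functor to $\mathcal V^{\rm rev}$ because the quadratic forms agree.

The resulting labels obey the selection rule. The functor is braided because
$$-\frac{rr'}{n+1}+\frac{ss'}{n}-\frac{mm'}{n(n+1)}=-(r+s)(r'+s').$$
Compose it with the free module functor to obtain $G$.

Regard $m$ as an integer for the moment. Every allowed label then occurs, and the fibres are the $\ell_0$-orbits. The object $\ell_1$ has label $J$, and $J^{n(n+1)}$ shifts $m$ by $n(n+1)d$ while fixing the other entries. This gives the bijection. The last assertion is immediate from the labels. ∎

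### 2.3. A descent criterion

Let $F$ be a monoidal functor from a braided category to a monoidal category. Suppressing $F$, call a morphism $g:X\to X'$ of the target category

* *over* if $c_{X',Y}(g\otimes1_Y)=(1_Y\otimes g)c_{X,Y}$ for all objects $Y$ of the source;
* *under* if $c_{Y,X'}(1_Y\otimes g)=(g\otimes1_Y)c_{Y,X}$ for all such $Y$.

Each class contains the image of $F$ and is closed under composition, inverses and tensor products. It suffices to test on objects $Y$ that generate the source under tensor products, sums, summands and inverses of invertible objects.

**Proposition 3.** *Let $F$ be a linear monoidal functor on $\mathcal A^+$ such that $F(\wedge^n\mathsf E)$ is invertible. Suppose there are isomorphisms*
$$F(\wedge^{n+1}\mathsf V)\to F(\wedge^n\mathsf E),\qquad F(\Pi\otimes\operatorname{Sym}^k\mathsf V)\to F(\operatorname{Sym}^{k+1}\mathsf E)\tag{3}$$
*that are over. Then $F\cong\Phi\circ G|_{\mathcal A^+}$ for a linear monoidal functor $\Phi$ on $\mathcal C$.*

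*Proof.* We write tensor products of objects by juxtaposition.

*Extension to $\mathcal A$.* Put $D=\wedge^{n+1}\mathsf V\otimes\wedge^n\mathsf E$, and define $F(X)=F(XD^j)F(D)^{-j}$ for $j\gg0$. If $Z$ and $XZ$ lie in $\mathcal A^+$, the braiding $ZD^j\cong D^jZ$ and its inverse give
$$F(X)F(Z)F(D^j)\cong F(XD^j)F(Z)\cong F(XZ)F(D^j).$$
Cancelling $F(D^j)$ gives natural isomorphisms $u_{X,Z}:F(X)F(Z)\to F(XZ)$. By the hexagon axioms, they are independent of $j$ and compatible with tensoring $Z$ on the right by objects of $\mathcal A^+$.

Hence, when $Z$ is divisible in $\mathcal A^+$ by a large power of $D$,
$$u_{XY,Z}^{-1}\,u_{X,YZ}\,(1\otimes u_{Y,Z})=\mu_{X,Y}\otimes1_{F(Z)}$$
for a unique isomorphism $\mu_{X,Y}$ independent of $Z$. This constraint is associative. Indeed, after tensoring with $F(Z)$, both bracketings become
$$u_{XYY',Z}^{-1}\,u_{X,YY'Z}\,(1\otimes u_{Y,Y'Z})(1\otimes1\otimes u_{Y',Z}).$$

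*Descent to $\mathcal C$.* The maps (3) give over isomorphisms $\phi_i:F(\ell_i)\to\mathbf 1$. Choose isomorphisms $\gamma_i:G(\ell_i)\to\mathbf1$. These are over because $G$ is braided. Tensor products and inverse duals give over trivialisations $\phi_\ell$ and $\gamma_\ell$ for all $\ell=\ell_0^i\ell_1^j$.

Let $m_{\ell,\ell'}$ be the isomorphism that puts $\ell\otimes\ell'$ in this ordered form, using braidings and evaluations. The over property gives
$$\phi_{\ell\ell'}F(m_{\ell,\ell'})=\phi_\ell\otimes\phi_{\ell'},\qquad\gamma_{\ell\ell'}G(m_{\ell,\ell'})=\gamma_\ell\otimes\gamma_{\ell'} .$$

By Lemma 2, each morphism $GX\to GY$ is uniquely a finite sum $\sum_\ell(\gamma_\ell\otimes1)G(f_\ell)$ with $f_\ell:X\to\ell Y$. Send it to $\sum_\ell(\phi_\ell\otimes1)F(f_\ell)$. On both sides, composition and tensor product are given by the same formulas,
$$(m_{\ell,\ell'}\otimes1)(1\otimes f'_{\ell'})f_\ell\qquad\text{and}\qquad(m_{\ell,\ell'}\otimes1)(1\otimes c_{\ell',Y}^{-1}\otimes1)(f_\ell\otimes f'_{\ell'}).$$
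Since $G$ is essentially surjective, this defines $\Phi$. ∎

## 3. Two bimodules

Let $\mathcal B$ be the monoidal category of graded $R$-bimodules that are finite free on each side and on which the two actions of $W$ agree.

Put $P(t)=\prod_j(t-z_j)\in R[t]$ and
$$V=R[x]/(xP(x)),\qquad E=R[x]/(P(x)).\tag{4}$$
The left action is the obvious one. The right action sends the coefficients of $P$ to those of the monic polynomial $P'$ defined by
$$(t-x)P'(t)=(t-qx)P(t).\tag{5}$$

Given $P$, equation (5) is solvable exactly when $xP(x)=0$. Given $P'$, it is solvable exactly when $xP'(qx)=0$. So $V$ is free of rank $n+1$ on each side. The ring $E$ parametrises factorisations $P=(t-x)P_0$, $P'=(t-qx)P_0$, so it is free of rank $n$ on each side. Since $q^d=1$, equation (5) gives $W(P')=W(P)$. Thus $V,E\in\mathcal B$.

Put $\deg x=1$. Place $1\in V$ in degree $-n/2$ and $1\in E$ in degree $-(n-1)/2$. There are exact sequences
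$$0\to R\xrightarrow{\ \iota\ }V\xrightarrow{\ a\ }E\to0,\qquad 0\to E\xrightarrow{\ b\ }V\xrightarrow{\ \varepsilon\ }R\to0 .\tag{6}$$
Here $\iota(1)=P(x)$, $a$ is the quotient map, $b$ is multiplication by $x$, and $\varepsilon$ sets $x=0$. The maps $a,b$ have degree $1/2$, and $\iota,\varepsilon$ have degree $n/2$.

The bimodule $V^{\otimes r}$ is a quotient ring of $R[x_1,\dots,x_r]$. It has a left basis of monomials with all exponents at most $n$. For $E^{\otimes r}$ the bound is $n-1$. In both cases the right action is given by the polynomial $P_r$ with
$$P_r\,Q=P\,Q^q,\qquad Q=\prod_i(t-x_i),\quad Q^q=\prod_i(t-qx_i).\tag{7}$$
In particular, the right action is by symmetric polynomials in the $x_i$.

After extending left scalars to $\mathbb C(z_1,\dots,z_n)$, the ring $V^{\otimes r}$ becomes the ring of functions on words $j_1\cdots j_r$ in the letters $0,\dots,n$. At such a word $x_i=q^{m}z_{j_i}$, where $z_0=0$ and $m$ counts the earlier occurrences of $j_i$. This holds because each $tP_i(t)$ has distinct roots. For $E^{\otimes r}$ one omits the letter $0$.

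### 3.1. Hecke operators

On $R[x_1,x_2]$, let $\bar f$ denote $f$ with its variables exchanged, and put
$$\partial f=\frac{f-\bar f}{x_1-x_2},\qquad U=(x_2-qx_1)\partial,\qquad\sigma=v+v^{-1}U .$$
This is the Demazure–Lusztig operator [Lu]. Its copies $\sigma_i$ define an action of $H_r$ on $R[x_1,\dots,x_r]$ that is linear over symmetric polynomials. We have $\sigma^{-1}=v^{-1}(1+U)$. The identity $\partial(x_1f)=f+x_2\partial f$ then gives
$$\sigma x_1=x_2\sigma^{-1}.\tag{8}$$

**Lemma 4.** *The operator $\sigma$ descends to bimodule automorphisms $\sigma_V$ of $V^{\otimes2}$ and $\sigma_E$ of $E^{\otimes2}$. They define monoidal functors $\mathcal T_{n+1}\to\mathcal B$ and $\mathcal T_n\to\mathcal B$, with values in degree zero maps.*

*The bimodule $\wedge^nE$ is invertible, and $x_1\cdots x_n$ acts on it as $e_n$ on the left. There is a degree zero isomorphism $\phi:\wedge^{n+1}V\to\wedge^nE$ with $b^{\otimes n}\phi=\varepsilon\otimes1^{\otimes n}$.*

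*Proof.* Take $f=tP$ for $V$ and $f=P$ for $E$. The ideal defining the tensor square is generated by $f_1=f(x_1)$ and $g=Uf_1$. For any $h$,
$$U(f_1h)=g\bar h+f_1Uh,\qquad U(gh)=g\,\partial\big((x_2-qx_1)h\big).$$
So the ideal is stable. By (7), $\sigma$ commutes with the right action.

Write $y_r$ as a combination of permutations with rational function coefficients. It kills every function fixed by a simple transposition, so it is a rational function times $\sum_w\operatorname{sgn}(w)w$. Only $\sigma_{w_0}$ contributes to the coefficient of the longest element $w_0$. Up to a nonzero constant, this gives
$$y_r=\frac{\Delta_r}{\prod_{i<j}(x_j-x_i)}\sum_w\operatorname{sgn}(w)\,w,\qquad\Delta_r=\prod_{i<j}(x_j-qx_i).$$
So $y_r$ kills monomials with a repeated exponent. Hence $y_{n+2}$ kills $V^{\otimes (n+2)}$ and $y_{n+1}$ kills $E^{\otimes (n+1)}$. Now (Q1) gives the two functors.

The same formula shows that $\wedge^{n+1}V=R\Delta_{n+1}$ and $\wedge^nE=R\Delta_n$. These generators are nonzero and have degree zero. The function $\Delta_n$ vanishes on words with a repeated letter. Hence on $\wedge^nE$ we have $Q=P$ and $P_n=\prod_j(t-qz_j)$. This proves both assertions about $\wedge^nE$. Finally,
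$$\Delta_{n+1}(0,x_1,\dots,x_n)=x_1\cdots x_n\,\Delta_n ,$$
and $b^{\otimes n}$ is injective. This gives $\phi$. ∎

The maps $a^{\otimes r}$ and $b^{\otimes r}$ commute with $H_r$. The first is the quotient map, and the second is multiplication by the symmetric polynomial $x_1\cdots x_r$.

### 3.2. Combining the two functors

Give $\mathcal T=\mathcal T_{n+1}\boxtimes\mathcal T_n$ the braiding defined by the same rule as for $\mathcal A$.

**Lemma 5.** *The two functors combine to a monoidal functor $\mathcal T\to\mathcal B$. The maps $b$, $\varepsilon$ and $\phi$ are over, and $a$ is under.*

*Proof.* By (8), $\sigma_V$ maps $x_1V^{\otimes2}$ onto $x_2V^{\otimes2}$. So there is a degree zero isomorphism $\tau:E\otimes V\to V\otimes E$ defined by the first of the identities
$$\begin{aligned}\sigma_V(b\otimes1)&=(1\otimes b)\tau,&\tau(1\otimes b)&=(b\otimes1)\sigma_E,\\ \tau(a\otimes1)&=(1\otimes a)\sigma_V^{-1},&(a\otimes1)\tau&=\sigma_E^{-1}(1\otimes a).\end{aligned}\tag{9}$$
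The second and third follow on composing with the injection $1\otimes b$, using $ba=x$ and (8) for the third. The fourth follows on precomposing with the surjection $a\otimes1$.

Using $b$, embed each tensor word in $V$ and $E$ into a power of $V$. Then $\sigma_E$ and $\tau$ are restrictions of $\sigma_V$. By the braid relations, the iterates
$$E^{\otimes s}\otimes V^{\otimes r}\to V^{\otimes r}\otimes E^{\otimes s}$$
of $\tau$ commute with $H_r\otimes H_s$. They satisfy both hexagon identities by construction. They therefore give a monoidal structure on the functor $\mathsf V^{\otimes r}\boxtimes\mathsf E^{\otimes s}\mapsto V^{\otimes r}\otimes E^{\otimes s}$.

This functor sends the braiding to
$$c_{V,V}=v^{-1}\sigma_V,\quad c_{E,V}=v^{-1}\tau,\quad c_{V,E}=v^{-1}\tau^{-1},\quad c_{E,E}=v^{-1}\sigma_E^{-1}.$$
The top row of (9) says that $b$ is over. The bottom row says that $a$ is under.

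Setting $x_2=0$ in $c_{V,V}f=f+q^{-1}Uf$ gives $f(0,x_1)$. Thus $(1\otimes\varepsilon)c_{V,V}=\varepsilon\otimes1$. The identity with $c_{V,E}$ follows by precomposing with the surjection $1\otimes a$. So $\varepsilon$ is over. Then $\phi$ is over, because $b^{\otimes n}\phi=\varepsilon\otimes1^{\otimes n}$ and $b^{\otimes n}$ is over and stays injective after tensoring. ∎

### 3.3. Symmetric powers

Let $\mathbb C[P,P',Q]$ be the polynomial ring on the coefficients of monic polynomials of degrees $n,n,r$. Let $f_i$ be the coefficient of $t^{n+r-i}$ in $P'Q-PQ^q$.

**Lemma 6.** *Let $1\le r<d$. Then $f_1,\dots,f_{n+r}$ is a regular sequence, and*
$$\operatorname{Sym}^rV\cong\mathbb C[P,P',Q]/(f_1,\dots,f_{n+r})$$
*up to a degree shift. There is an exact sequence of over maps*
$$0\to\operatorname{Sym}^rE\xrightarrow{\ b^{\otimes r}\ }\operatorname{Sym}^rV\xrightarrow{\ \varepsilon\otimes1\ }\operatorname{Sym}^{r-1}V\to0.\tag{10}$$

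*Proof.* Call the quotient ring $Y_r$. Suppose $P=t^n$ and $P'Q=PQ^q$ over $\mathbb C$. The nonzero roots of $Q$ then form a set stable under multiplication by $q$. Since $r<d$, this set is empty. Hence $Q=t^r$ and $P'=t^n$.

So the $f_i$ and the coefficients of $P$ form a homogeneous system of parameters. The sequence is therefore regular, and $Y_r$ is free over $R$ of rank $(n+r)!/(n!\,r!)$.

On polynomials, the symmetriser projects onto the symmetric polynomials. By (7), $Y_r$ therefore surjects onto $\operatorname{Sym}^rV$. The words of length $r$ give $\binom{n+r}{r}$ different values of $Q$, so the target has at least this rank. The surjection is thus an isomorphism.

Multiplication by $x_1\cdots x_r$ commutes with the symmetriser. So the image of the injection in (10) is the ideal $(Q(0))\subset Y_r$. Writing $Q=tQ_0$ identifies the quotient with $Y_{r-1}$, and the quotient map with $\varepsilon\otimes1$. ∎

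## 4. Construction of $\Phi$

For $M\in\mathcal B$ put $[M]=I\otimes_RM$. This is a matrix bi-factorisation of finite rank. Let
$$O=(R\otimes R)/(W\otimes1-1\otimes W).$$

**Lemma 7.** *The functor $[-]:\mathcal B\to\mathcal M$ is monoidal and takes short exact sequences to exact triangles. If $M$ has finite projective dimension over $O$, then $[M]\cong0$.*

*Proof.* Let $p:I\to R$ be the augmentation. By [CR], the unit isomorphisms of $\mathcal M$ are $p\otimes1$ and $1\otimes p$. Hence
$$1\otimes1\otimes p\otimes1:\ I\otimes M\otimes I\otimes M'\to I\otimes M\otimes M'$$
is a homotopy equivalence. These maps are natural and strictly associative. They are unital because the two unit isomorphisms agree on $I\otimes I$.

A short exact sequence gives a sequence of factorisations that splits on the underlying free modules. It therefore gives an exact triangle.

Finally, $[M]$ is a finite free resolution of $M$ over $R\otimes R$, equipped with a square-zero null-homotopy for $W\otimes1-1\otimes W$. By the Shamash–Eisenbud construction [Ei], $M$ has an $O$-free resolution that agrees in high degrees with the periodic complex $[M]\otimes_{R\otimes R} O$. If the projective dimension is finite, the fibre of $[M]$ at the origin is therefore acyclic. A graded factorisation is the sum of a contractible one and one whose differential vanishes at the origin. So $[M]$ is contractible. ∎

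We need three properties of the connecting map $\Pi\otimes[M'']\to[M']$ of a sequence $0\to M'\to M\to M''\to0$. They follow from its expression as the commutator of the differential with a splitting.

* If the two maps have degrees $i$ and $j$, it has degree $d/2-i-j$.
* It is natural in the sequence.
* It is compatible with tensoring the sequence on either side, where $\Pi$ is moved by the Koszul sign rule.

**Lemma 8.** *If $k+1\le r<d$, then $[\operatorname{Sym}^rV]\cong0$.*

*Proof.* Let $p_d$ denote the $d$-th power sum of the roots of a monic polynomial. Since $q^d=1$,
$$W(P')-W(P)=p_d(P'Q)-p_d(PQ^q).$$
We have $n+r\ge d$. By Newton's identities, the right side equals $-d\,f_d$ modulo $(f_1,\dots,f_{d-1})$. So $f_d$ can be replaced by $W(P')-W(P)$ in the regular sequence of Lemma 6.

Thus $\operatorname{Sym}^rV$ is the quotient of $O[Q]$ by a regular sequence. Its Koszul complex is a free resolution over $O$ of finite length. Apply Lemma 7. ∎

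We can now construct $\Phi$. The composite $\mathcal T\to\mathcal B\to\mathcal M$ lands in $\mathcal M_0$ and kills $\operatorname{Sym}^{k+1}\mathsf V$. If $n\ge2$, it also kills $\operatorname{Sym}^{k+2}\mathsf E$, by Lemma 8 and (10) with $r=k+2$. By Lemma 1 it kills the negligible modules of both factors.

The Koszul sign rule makes $\mathrm{sVec}\to\mathcal M_0$ a central functor. Adjoining it gives a monoidal functor
$$F:\mathcal A^+\to\mathcal M_0 .$$
Every morphism satisfies the over and under conditions for $Y=\Pi$.

Now take $r=k+1$ in (10). The middle term vanishes in $\mathcal M$, so the connecting map is an isomorphism
$$\Pi\otimes[\operatorname{Sym}^kV]\xrightarrow{\ \sim\ }[\operatorname{Sym}^{k+1}E].$$
Its degree is $\frac d2-\frac{k+1}2-\frac n2=0$. This isomorphism realises the field identification by $J$.

For $Y=V,E$, the braiding identifies (10) tensored on the right by $Y$ with (10) tensored on the left by $Y$, because both maps in (10) are over. Hence the connecting map is over. Together with $\phi$, it satisfies the hypotheses of Proposition 3. We obtain a monoidal functor
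$$\Phi:\mathcal C\to\mathcal M_0,\qquad G\mathsf V\mapsto[V],\quad G\mathsf E\mapsto[E],\quad\Pi\mapsto\Pi .$$

## 5. Proof of the theorem

From now on we suppress $G$ and $\Phi$. So $a:\mathsf V\to\mathsf E$ and $b:\mathsf E\to\mathsf V$ are morphisms of $\mathcal M$ of degree $1/2$, with $a$ under and $b$ over.

### 5.1. The algebra of all fields

Since $\mathcal C$ is a fusion category, there is a graded object $\Gamma\in\mathcal C$ with
$$\operatorname{Hom}_{\mathcal C}(Z,\Gamma)=\operatorname{Hom}_{\mathcal M}(Z,I).$$
The tensor product of morphisms to $I$ makes $\Gamma$ a graded algebra. Let $u:\Gamma\to I$ be the universal morphism in $\mathcal M$. By rigidity, $f\mapsto(u\otimes1)f$ is an isomorphism
$$\operatorname{Hom}_{\mathcal C}(X,\Gamma\otimes Y)\cong\operatorname{Hom}_{\mathcal M}(X,Y).\tag{11}$$
Under it, the composite of $f$ and $g$ is $(m_\Gamma\otimes1)(1\otimes g)f$. Our task is to compute $\Gamma$.

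For $g:X\to Y$ in $\mathcal M$, its mate $\hat g:X\otimes Y^*\to I$ corresponds to a morphism $X\otimes Y^*\to\Gamma$. Let $\langle g\rangle\subseteq\Gamma$ be the image of this morphism. It is the smallest subobject through which $g$ factors in (11). We have
$$\langle g\oplus g'\rangle=\langle g\rangle+\langle g'\rangle,\qquad\langle g'g\rangle\subseteq\langle g\rangle\langle g'\rangle .$$
If $g'$ is over or under, then also
$$\langle g\otimes g'\rangle=\langle g\rangle\langle g'\rangle .\tag{12}$$
Indeed, the mate of $g\otimes g'$ is $\hat g\,(1_X\otimes\hat g'\otimes1_{Y^*})$. Sliding $\hat g'$ past $Y^*$ turns this into $\hat g\otimes\hat g'$ composed with an isomorphism of $\mathcal C$.

Define
$$A_r=\langle a^{\otimes r}\rangle=\langle a\rangle^r,\qquad A'_r=\langle b^{\otimes r}\rangle=\langle b\rangle^r.$$
Both lie in degree $r/2$. In this section $A=\bigoplus_r A_r$ and $A'=\bigoplus_r A'_r$ denote these subalgebras of $\Gamma$. The next lemma identifies them with the algebras in the theorem.

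The restriction of $u$ to $A$ is under, and its restriction to $A'$ is over. Hence $A$ and $A'$ are commutative. For the same reason, multiplication defines an algebra map
$$B=A\otimes A'\longrightarrow\Gamma,\tag{13}$$
where $B$ has the product stated in (C).

**Lemma 9.** *There are algebra isomorphisms $A\cong\mathrm S(\Omega)$ and $A'\cong\mathrm S(\Omega^*)$, and*
$$A_r\cong\bigoplus_{\lambda\subseteq\nu,\ |\lambda|=r}\Omega_\lambda,\qquad A'_r\cong\bigoplus_{\lambda\subseteq\nu,\ |\lambda|=r}\Omega_\lambda^* .$$
*The top pieces $A_{nk}$ and $A'_{nk}$ are mutually inverse invertible objects, and their product in $\Gamma$ is nonzero. The pairings $A_r\otimes A_{nk-r}\to A_{nk}$ are perfect, and likewise for $A'$.*

*Proof.* **Upper bound.** Let $\eta\in H_r$ be a primitive idempotent. By (Q1), $\eta\mathbb V_{n+1}^{\otimes r}$ is zero or indecomposable. The character of $\eta\mathbb V_n^{\otimes r}$ is obtained from its character by setting the last variable to zero. Hence $\eta\mathsf V^{\otimes r}$ and $\eta\mathsf E^{\otimes r}$ are both nonzero in $\mathcal A$ exactly when they are $\mathsf V_\lambda$ and $\mathsf E_\lambda$ for some $\lambda\subseteq\nu$.

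Each such $\lambda$ arises from exactly one conjugacy class of primitive idempotents $\eta_\lambda$. Restricting $a^{\otimes r}$ and $b^{\otimes r}$ gives maps
$$a_\lambda:\mathsf V_\lambda\to\mathsf E_\lambda,\qquad b_\lambda:\mathsf E_\lambda\to\mathsf V_\lambda .$$
Decomposing $1\in H_r$ into primitive idempotents gives $A_r=\sum_{|\lambda|=r}\langle a_\lambda\rangle$. Each $\langle a_\lambda\rangle$ is zero or isomorphic to the simple object $\Omega_\lambda$. For fixed $r$, the $\Omega_\lambda$ are pairwise non-isomorphic by Lemma 2, since their lifts have equal bidegree.

**The top degree.** The module $\mathsf E_\nu$ is isomorphic to $(\wedge^n\mathsf E)^{\otimes k}$. By (Q1), an isomorphism is induced by an element of $H_{nk}$, so on bimodules it commutes with $x_1\cdots x_{nk}$. Lemma 4 now shows that $a_\nu b_\nu=x_1\cdots x_{nk}$ is a power of $q$ times left multiplication by $e_n^k$.

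Since $\mathsf E_\nu$ is invertible and $e_n^k\ne0$ in (1), we get $a_\nu b_\nu\ne0$ in $\mathcal M$. Thus $\langle b_\nu\rangle\langle a_\nu\rangle\ne0$. The order of the two factors is immaterial, since $b_\nu$ is over. By (2), $\mathsf V_\nu$ is invertible, and hence so is $\Omega_\nu$.

**The pairing.** Let $\lambda^c=(k-\lambda_n,\dots,k-\lambda_1)$. We have $\mathsf V_\nu\cong(\wedge^{n+1}\mathsf V)^{\otimes k}\otimes(\operatorname{Sym}^k\mathsf V)^*$, so (2) gives
$$\mathsf V_\lambda^*\otimes\mathsf V_\nu\cong\mathsf V_{\lambda^c}.$$
Hence $\mathsf V_\nu$ is a summand of $\mathsf V_\lambda\otimes\mathsf V_{\lambda^c}$. So a primitive decomposition of $\eta_\lambda\otimes\eta_{\lambda^c}$ contains a conjugate of $\eta_\nu$, and $a_\nu$ is a summand of $a_\lambda\otimes a_{\lambda^c}$. By (12),
$$\langle a_\lambda\rangle\langle a_{\lambda^c}\rangle\supseteq\langle a_\nu\rangle\neq0 .$$
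Therefore every $\Omega_\lambda$ occurs in $A$, and it pairs perfectly with $\Omega_{\lambda^c}$. The other components of the pairing vanish by Schur's lemma. The same argument applies to $b$.

**Freeness.** Since $A$ is commutative and generated by $\Omega$, it is a quotient of $\mathrm S(\Omega)$. We compute the latter in $\mathcal A$. Write
$$\mathsf V^{\otimes r}=\bigoplus_\lambda\mathsf V_\lambda\otimes M_\lambda,\qquad\mathsf E^{\otimes r}=\bigoplus_\mu\mathsf E_\mu\otimes M'_\mu .$$
By (Q1), $M_\lambda$ and $M'_\mu$ are simple $H_r$-modules. The $i$-th braid generator acts on $M_\lambda\otimes (M'_\mu)^*$ as $\sigma_i$ tensored with the inverse transpose of $\sigma_{r-i}$. The automorphism $\sigma_i\mapsto\sigma_{r-i}$ is inner. So the coinvariants of this space are isomorphic to $(M'_\mu)^*\otimes_{H_r}M_\lambda$.

By the first part of the proof, this is one-dimensional if $\lambda=\mu\subseteq\nu$, and zero otherwise. Hence $\mathrm S(\Omega)\to A$ is an isomorphism. The proof for $A'$ is the same. ∎

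### 5.2. Splitting off the predicted fields

Choose $\operatorname{tr}:\Gamma\to\mathbf1$, supported in degree $nk$ and nonzero on $A_{nk}A'_{nk}\cong\mathbf1$. Pull the pairing $\operatorname{tr}\circ\, m_\Gamma$ back along (13).

The degree $nk$ part of $B$ is $A_{nk}\otimes A'_{nk}$. So the pulled-back pairing is, up to a braiding, the tensor product of the perfect pairings of Lemma 9. It is therefore perfect. Consequently (13) is injective, and
$$\Gamma=B\oplus B^\perp,$$
where $B^\perp$ is the largest subobject such that the pairing vanishes on $B^\perp\otimes B$. Both summands are graded right $B$-modules.

Call a morphism $g$ of $\mathcal M$ *chiral* if $\langle g\rangle\subseteq B$. Chiral morphisms include $a$ and $b$. They are closed under composition and under $g\mapsto g\otimes1_Y$. Put
$$\mathsf N(Y)=\operatorname{Hom}_{\mathcal C}(\mathbf1,B^\perp\otimes Y)\subseteq\operatorname{Hom}_{\mathcal M}(I,Y).$$
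This is a finite-dimensional graded complement to the chiral morphisms $I\to Y$. Composition with a chiral morphism $Y\to Y'$ maps $\mathsf N(Y)$ to $\mathsf N(Y')$.

The sequences (6) give exact triangles
$$I\xrightarrow{\ \iota\ }\mathsf V\xrightarrow{\ a\ }\mathsf E\longrightarrow\Pi,\qquad\Pi\xrightarrow{\ \delta\ }\mathsf E\xrightarrow{\ b\ }\mathsf V\longrightarrow I,\tag{14}$$
with $\deg\iota=n/2$ and $\deg\delta=k/2$.

**Lemma 10.** *The maps $\iota$ and $\delta$ are chiral.*

*Proof.* Since $\ell_0\cong\mathbf1$ in $\mathcal C$, we have $\Omega_{(1^n)}\cong\mathsf V^*$. So there is a nonzero $\iota':I\to\mathsf V$ of degree $n/2$ with $\langle\iota'\rangle\subseteq A_n$.

Suppose $a\iota'\ne0$. Then $\Omega_\lambda\cong\mathsf E^*$ for some $\lambda\subseteq\nu$ with $|\lambda|=n+1$. By Lemma 2, $\mathsf V_\lambda\otimes\mathsf E_\lambda^*\cong\ell\otimes\mathsf E^*$ in $\mathcal A$, with $\ell\in L$ of bidegree $(n+1,-n)$. Thus $\ell=\ell_0$ and $\lambda=(1^{n+1})$, which is not contained in $\nu$.

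Hence $a\iota'=0$. By (14), $\iota'=\iota g$ with $g\in\operatorname{End}_{\mathcal M}(I)$ of degree zero. By (1), $g$ is a nonzero scalar. So $\iota$ is chiral.

Similarly, $\ell_1\cong\mathbf1$ in $\mathcal C$ and (2) give
$$\Omega_{(k)}^*\cong\Pi\otimes\operatorname{Sym}^k\mathsf E\otimes(\operatorname{Sym}^{k+1}\mathsf E)^*\cong\Pi\otimes\mathsf E^* .$$
So there is a nonzero $\delta':\Pi\to\mathsf E$ of degree $k/2$ with $\langle\delta'\rangle\subseteq A'_k$.

Suppose $b\delta'\ne0$. Then $\Omega_\mu\cong\Pi\otimes\mathsf V$ for some $\mu\subseteq\nu$ with $|\mu|=k+1$. The corresponding element of $L$ has bidegree $(k,-k-1)$, so it is $\ell_1$. This forces $\mu=(k+1)$, which is not contained in $\nu$. Hence $b\delta'=0$, and $\delta'$ is a nonzero scalar multiple of $\delta$. ∎

### 5.3. There are no other fields

**Proposition 11.** $B^\perp=0$.

*Proof.* By Lemma 9,
$$\dim\operatorname{Hom}_{\mathcal C}(\mathbf1,B)\ \ge\ \#\{\lambda\subseteq\nu\}=\binom{n+k}{n}=\dim\operatorname{Jac}(W).$$
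So (1) gives $\mathsf N(\mathbf1)=0$. It also gives $\mathsf N(\Pi)=0$.

Suppose $\mathsf N(Y)=\mathsf N(\Pi\otimes Y)=0$. We claim that both maps
$$\mathsf N(\mathsf V\otimes Y)\xrightarrow{\ a\otimes1\ }\mathsf N(\mathsf E\otimes Y)\xrightarrow{\ b\otimes1\ }\mathsf N(\mathsf V\otimes Y)$$
are injective.

Let $f$ lie in the kernel of the first. By (14) tensored with $Y$, we have $f=(\iota\otimes1)g$ for some $g:I\to Y$. The map $g$ is chiral because $\mathsf N(Y)=0$, and $\iota$ is chiral by Lemma 10. So $f$ is chiral and lies in $\mathsf N(\mathsf V\otimes Y)$, which forces $f=0$. The second map is treated in the same way, using $\delta$ and $\mathsf N(\Pi\otimes Y)=0$.

The composite is an injective endomorphism of degree one of a finite-dimensional graded vector space. Hence $\mathsf N(\mathsf V\otimes Y)=0$, and then $\mathsf N(\mathsf E\otimes Y)=0$. The same conclusions hold with $\Pi\otimes Y$ in place of $Y$.

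By induction, $\mathsf N$ vanishes on all tensor words in $\mathsf V$, $\mathsf E$ and $\Pi$. Every simple object of $\mathcal C$ is a summand of such a word, by Lemma 2 and because the two determinants have finite order in $\mathcal C$. So $\mathsf N=0$, which means $B^\perp=0$. ∎

Thus $\Gamma=B=\mathrm S(\Omega)\otimes\mathrm S(\Omega^*)$.

Part (B) follows from (11) and Lemma 9. The summand $\Omega_\lambda\otimes\Omega_\mu^*$ has degree $(|\lambda|+|\mu|)/2$, and hence R-charge $(|\lambda|+|\mu|)/d$.

The degree zero part of $\Gamma$ is its unit $\mathbf1$. So $\Phi:\mathcal C\to\mathcal M_0$ is fully faithful. The generators of its image were identified in the last proof. This proves (A).

The composition formula in (C) is the one following (11). Since $u|_A$ is under and $u|_{A'}$ is over, we have $1_Y\otimes u=(u\otimes1_Y)\chi_Y$. This gives the formula for tensor products and completes the proof of the theorem. ∎
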